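\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cent}{\mathfrak{c}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf A Direct Construction of Twisted Modules\\[3pt] for Toroidal Vertex Algebras}
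\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kong, Li, Tan and Wang identified the restricted modules of a given level for a twisted toroidal Lie algebra with the equivariant twisted modules for a toroidal vertex algebra. In this paper we give a short and self-contained proof of their theorem. All vertex operators come from one formula, the Taylor expansion of a product of currents whose poles have been cleared. The Jacobi identity, for the algebra and for its twisted modules at once, is obtained by concatenating two such products. We also show that the equivariance hypothesis is automatically satisfied.
\end{abstract}

\section{Introduction}

Twisted toroidal Lie algebras are central extensions of twisted multi-loop algebras, and they play a basic role in the realization of extended affine Lie algebras (see \cite{AABGP}, \cite{ABFP}). In the affine case the link with vertex algebras is classical: the vacuum module is a vertex algebra \cite{FZ}, and its twisted modules are the restricted modules for the twisted affine algebra \cite{Li}. In order to use generating functions in all the loop variables, Li, Tan and Wang \cite{LTW} introduced toroidal vertex algebras. Kong, Li, Tan and Wang \cite{KLTW} then attached a toroidal vertex algebra $V_{\LL}(\ell,0)$ to a twisted toroidal Lie algebra $\tau$. Their main theorem \cite[Theorem 4.7]{KLTW} states that restricted $\tau$-modules of level $\ell$ are the same as twisted $V_{\LL}(\ell,0)$-modules satisfying an equivariance condition.

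Their proof uses the method of local systems. It establishes Dong's lemma for twisted fields, makes a space of fields into a toroidal vertex algebra, and transfers the commutation relations to that algebra. It then constructs $V_{\LL}(\ell,0)$ by an existence theorem of \cite{LTW} and maps it homomorphically to the algebra of fields. In this paper we give a proof that needs none of these steps, and we remove the equivariance hypothesis (Theorem \ref{main}). The only facts about vertex operators that we quote are elementary identities for the formal delta-function.

The method is as follows. Regard $\tau$ as the twisted affinization of an $r$-loop algebra $\fa$, and let $M$ be the vacuum module of the untwisted affinization. For a word $A=(a_1,\dots,a_k)$ in $\fa$ and a restricted module $W$, twisted or not, put
$$A_W(\xi)=\prod_{i<j}(\xi_i-\xi_j)^2\,a_1(\xi_1)\cdots a_k(\xi_k).$$
We define the vertex operators on $W$ by
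\begin{equation}\label{intro}
Y^0_W\bigl(A_M(\xi)\vac,x\bigr)=A_W(x+\xi_1,\dots,x+\xi_k).
\end{equation}
This is consistent because the twist disappears from the singular part of a product of two currents after the shift by $x$. For vectors given by words $A$ and $B$, each of the three products in the Jacobi identity, multiplied by one polynomial, is a shift of $(AB)_W$. That polynomial is invertible in $\C[z^{\pm1}][[\xi,\eta]]$, so it can be cancelled. The toroidal variables are restored at the end by one module map from $V_{\LL}(\ell,0)$ to a completion of $M$.

The closest earlier work is Huang's. Formula (\ref{intro}) is a formal version of his definition of vertex operators by rational functions \cite[Section 3]{H1}. He extended it to lower-bounded twisted modules in \cite{H2}, using analytic continuation and auxiliary twist fields. Here $W$ need not be graded, and neither tool is required. Clearing poles before substituting is the modified weak associativity of Doyon, Lepowsky and Milas \cite{DLM}, which Doyon \cite{D} applied to Heisenberg algebras. The recovery of toroidal vertex operators from ordinary ones is suggested by \cite[Section 2]{LTW} and \cite[Section 2]{KLTW0}. One could combine that idea with the theorem of \cite{Li}, or its version for Lie conformal algebras (see \cite{CDW}), but this would leave the main work inside the quoted theorem. Our argument reproves the affine case on the way.

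Section 2 contains the definitions and two lemmas on formal series. In Section 3 we construct the operators (\ref{intro}) and prove their Jacobi identity. In Section 4 we prove the main theorem. Section 5 is a supplement, not used in that proof. It derives the other principal result of \cite{KLTW}, the general construction from local subspaces, from the same two lemmas.

\section{Twisted modules and the Jacobi identity}

In this section we recall the definitions and give a criterion for the Jacobi identity.

We work over $\C$, fix positive integers $r$ and $N$, and put $\omega_N=e^{2\pi\sqrt{-1}/N}$. We write $\x=(x_1,\dots,x_r)$ and $\x^{\m}=x_1^{m_1}\cdots x_r^{m_r}$. Our $x,y,z$ are the variables $x_0,y_0,z_0$ of \cite{KLTW}. For a vector space $W$, set
$$\E(W)=\Hom\bigl(W,W((x^{1/N}))\bigr),\qquad
\E(W,r;N)=\Hom\bigl(W,W[[x_1^{\pm1},\dots,x_r^{\pm1}]]((x^{1/N}))\bigr).$$

A \emph{field} in $\xi=(\xi_1,\dots,\xi_k)$ is an $\operatorname{End}W$-valued series in the $\xi_i^{\pm1/N}$ whose value on each vector has all exponents bounded below. For a field $F$, the \emph{shift}
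$$F(x+\xi)=F(x+\xi_1,\dots,x+\xi_k)\in\E(W)[[\xi]]$$
is expanded in nonnegative powers of the $\xi_i$. It exists because, on each vector, only finitely many monomials of $F$ have total degree below a given bound. Shifts respect multiplication by Laurent polynomials in the $\xi_i^{1/N}$ and may be composed, as one sees on monomials.

Put $\delta(x)=\sum_{n\in\Z}x^n$ and $\Delta_\alpha(x,y)=\sum_{n\in\alpha+\Z}x^{-n-1}y^n$ for $\alpha\in\frac1N\Z$. Powers of a binomial are expanded in nonnegative powers of its second term. Recall (see \cite[Section 2.3]{LL}) that
\begin{equation}\label{delta}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)-z^{-1}\delta\Bigl(\frac{y-x}{-z}\Bigr)=\Delta_0(x,y+z),
\end{equation}
and that $z-(x-y)$ annihilates each term on the left. We say that $(F,G,K)$ satisfies the \emph{Jacobi identity $J_\alpha$} if $K$ is lower truncated in $z$ and
\begin{equation}\label{J}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)F(x)G(y)-z^{-1}\delta\Bigl(\frac{y-x}{-z}\Bigr)G(y)F(x)=\Delta_\alpha(x,y+z)K(z,y).
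\end{equation}
Applying $\Res_x x^\alpha$ to the right side gives $(y+z)^\alpha K$. Thus \emph{$F$ and $G$ determine $K$}.

\begin{de}[\cite{LTW}]
An \emph{$(r+1)$-toroidal vertex algebra} is a vector space $V$ with a vector $\vac$ and a linear map $Y(\cdot;x,\x):V\to\E(V,r;1)$ such that $Y(\vac;x,\x)=1_V$, the series $Y(v;x,\x)\vac$ has no negative powers of $x$, and $J_0$ holds for
$$\bigl(Y(u;x,\z\y),\ Y(v;y,\y),\ Y(Y(u;z,\z)v;y,\y)\bigr)\qquad(u,v\in V).$$
An \emph{automorphism} is a linear bijection $\sigma$ fixing $\vac$ with $\sigma Y(v;x,\x)\sigma^{-1}=Y(\sigma v;x,\x)$.
\end{de}

\begin{de}[\cite{KLTW}]
Let $\sigma$ be an automorphism of $V$ with $\sigma^N=1$. A \emph{$\sigma$-twisted $V$-module} is a vector space $W$ with a linear map $Y_W(\cdot;x,\x):V\to\E(W,r;N)$ such that $Y_W(\vac;x,\x)=1_W$ and $J_{s/N}$ holds for
\begin{equation}\label{triple}
\bigl(Y_W(u;x,\z\y),\ Y_W(v;y,\y),\ Y_W(Y(u;z,\z)v;y,\y)\bigr)
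\end{equation}
whenever $u,v\in V$ and $\sigma u=\omega_N^su$.
\end{de}

This is the identity of \cite{KLTW} with the average over the powers of $\sigma$ evaluated on an eigenvector.

\begin{lem}\label{product}
Let $F_1,\dots,F_k$ be fields in disjoint sets of variables, and let $P_{ij}$ $(i<j)$ be polynomials with $P_{ij}[F_i,F_j]=0$. Then $\bigl(\prod_{i<j}P_{ij}\bigr)F_1\cdots F_k$ is a field, and it is unchanged when the $F_i$ are reordered. On a vector $w$, the variables of $F_i$ obey the same lower bounds as in $F_iw$.
\end{lem}

\begin{proof}
Adjacent factors can be exchanged, so any $F_i$ can be made to act first.
\end{proof}

The criterion below is the usual passage from weak commutativity and associativity to the Jacobi identity (cf. \cite{Li}, \cite{DLM}), except that we allow parameters $\xi$. Identities are read coefficientwise in $\xi$.

\begin{lem}\label{criterion}
Let $F,G\in\E(W)[[\xi]]$, where the exponents of $x$ in $F$ lie in $-\alpha+\Z$. Let $Q(z)\in\C[z,\xi]$ reduce to a power of $z$ at $\xi=0$, so that it is a unit of $\C[z^{\pm1}][[\xi]]$. If
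$$Q(x-y)F(x)G(y)=Q(x-y)G(y)F(x)=:H(x,y),$$
then $J_\alpha$ holds for $\bigl(F,\,G,\,Q(z)^{-1}H(y+z,y)\bigr)$. The same is true with both identities applied to one fixed vector.
\end{lem}

\begin{proof}
The two expressions for $H$ show that its $\xi$-coefficients are fields in $x,y$. By (\ref{delta}), $Q(z)$ times the left side of (\ref{J}) equals
$$\Delta_0(x,y+z)H(x,y)=\Delta_\alpha(x,y+z)H(y+z,y).$$
This last equality is a shift of the summation index for each power $x^p$, $p\in-\alpha+\Z$. Now multiply by $Q(z)^{-1}$.
\end{proof}

\section{Construction of twisted vertex operators from currents}

In this section we construct one-variable vertex operators and prove their Jacobi identity.

Let $\fa$ be any Lie algebra with a symmetric invariant bilinear form, and let $\sigma$ be an automorphism preserving the form, with $\sigma^N=1$. Put $\fa^s=\{a\in\fa\mid\sigma a=\omega_N^sa\}$ and
$$\widehat\fa[\sigma]=\bigoplus_{s\in\Z}\fa^s\otimes t_0^{s/N}\oplus\C\cent .$$
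Here $\cent$ is central and, writing $a(n)=a\otimes t_0^n$,
$$[a(m),b(n)]=[a,b](m+n)+m\form{a}{b}\delta_{m+n,0}\,\cent .$$
For $a\in\fa^s$ and $\alpha=s/N$, define the \emph{current} $a(x)=\sum_{n\in\alpha+\Z}a(n)x^{-n-1}$, and extend linearly in $a$. Fix $\ell\in\C$. On a module of \emph{level} $\ell$, that is, with $\cent=\ell$, the relations read
\begin{equation}\label{bracket}
[a(x),b(y)]=[a,b](y)\,\Delta_\alpha(x,y)+\ell\form{a}{b}\,\partial_y\Delta_\alpha(x,y)\qquad(a\in\fa^s,\ b\in\fa).
\end{equation}
In particular $(x-y)^2[a(x),b(y)]=0$. A module is \emph{smooth} if all currents act as fields.

The case $\sigma=1$, $N=1$ is included, and we then write $\widehat\fa$. Let $M$ be the $\widehat\fa$-module of level $\ell$ freely generated by a vector $\vac$ subject to $a(n)\vac=0$ for $n\ge0$. It is $\N$-graded with $\deg a(n)=-n$, hence smooth, and $\sigma$ acts on it. Currents are always formed in the algebra acting on the module at hand, so they are untwisted on $M$.

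Let $W$ be a smooth $\widehat\fa[\sigma]$-module of level $\ell$. For a word $A=(a_1,\dots,a_k)$ in $\fa$, $k\ge0$, set
$$P(\xi)=\prod_{i<j}(\xi_i-\xi_j)^2,\qquad A_W(\xi)=P(\xi)\,a_1(\xi_1)\cdots a_k(\xi_k).$$
By Lemma \ref{product}, $A_W$ is a field, unchanged when the letters are permuted together with their variables. Moreover $A_M(\xi)\vac\in M[[\xi]]$.

\begin{prop}\label{define}
There is a unique linear map $Y^0_W(\cdot,x):M\to\E(W)$ such that, for every word $A$,
\begin{equation}\label{formula}
Y^0_W\bigl(a_1(\xi_1)\cdots a_k(\xi_k)\vac,\,x\bigr)=\frac{A_W(x+\xi)}{P(\xi)},
\end{equation}
where the fraction is expanded in $\E(W)((\xi_1))\cdots((\xi_k))$.
\end{prop}

\begin{proof}
Denote the fraction by $C_A$. The coefficients of the expansions define a linear map on the tensor algebra of $\fa\otimes\C[t_0^{\pm1}]$, and we must check the relations of $M$. The expansion has no negative powers of $\xi_k$, which gives $a_k(n)\vac=0$ for $n\ge0$. It remains to check the commutation relation for two adjacent letters $a=a_i\in\fa^s$ and $b=a_{i+1}$.

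Put $\lambda=\xi_i$, $\mu=\xi_{i+1}$, $\alpha=s/N$ and $\epsilon=(\mu/\lambda)^\alpha$. On $W$, let $a(\lambda)_-=\sum_{n\in\alpha+\N}a(n)\lambda^{-n-1}$. The normally ordered product
$${:}ab{:}=\bigl(a(\lambda)-a(\lambda)_-\bigr)b(\mu)+b(\mu)a(\lambda)_-$$
is a field in $\lambda,\mu$, and (\ref{bracket}) gives
\begin{equation}\label{ope}
a(\lambda)b(\mu)={:}ab{:}+\frac{\epsilon}{\lambda-\mu}\,[a,b](\mu)+\ell\form{a}{b}\,\frac{\epsilon+(\lambda-\mu)\partial_\mu\epsilon}{(\lambda-\mu)^2}.
\end{equation}
By (\ref{ope}), the polynomial $(\lambda-\xi_j)^2(\mu-\xi_j)^2$ annihilates $[{:}ab{:},a_j(\xi_j)]$ for $j\ne i,i+1$. Hence, with $P_0=P/(\lambda-\mu)^2$, the series $P_0\,a_1(\xi_1)\cdots{:}ab{:}\cdots a_k(\xi_k)$ is a field by Lemma \ref{product}.

Insert (\ref{ope}) into $A_W$, shift by $x$, and divide by $P$. The shift turns $\epsilon$ into $(1-h)^\alpha$ and $(\lambda-\mu)\partial_\mu\epsilon$ into $\alpha h(1-h)^{\alpha-1}$, where $h=(\lambda-\mu)/(x+\lambda)$. The first is $1$ modulo $h$, and their sum is $1$ modulo $h^2$. Therefore
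\begin{equation}\label{poles}
C_A=\frac{C_{A'}}{\lambda-\mu}+\ell\form{a}{b}\frac{C_{A''}}{(\lambda-\mu)^2}+\frac{S}{P_0}\qquad\text{for some }S\in\E(W)[[\xi]].
\end{equation}
Here $A'$ is $A$ with $a,b$ replaced by the letter $[a,b]$ in the variable $\mu$, and $A''$ is $A$ with $a,b$ deleted.

Exchanging $a(\lambda)$ and $b(\mu)$ on the left of (\ref{formula}) leaves the fraction $C_A$ unchanged. It only reverses the direction in which negative powers of $\lambda-\mu$ are expanded. By (\ref{poles}), the difference of the two expansions is
$$C_{A'}\,\Delta_0(\lambda,\mu)+\ell\form{a}{b}\,C_{A''}\,\partial_\mu\Delta_0(\lambda,\mu).$$
This is exactly the relation (\ref{bracket}) for $\widehat\fa$.
\end{proof}

In particular, $Y^0_W(\vac,x)=1_W$ and $Y^0_W(a(-1)\vac,x)=a(x)$. Multiplying (\ref{formula}) by $P$ gives
\begin{equation}\label{key}
Y^0_W\bigl(A_M(\xi)\vac,\,x\bigr)=A_W(x+\xi).
\end{equation}
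All of this applies to $W=M$, with the trivial automorphism.

\begin{thm}\label{jacobi}
For $u,v\in M$ with $\sigma u=\omega_N^su$, the identity $J_{s/N}$ holds for
$$\bigl(Y^0_W(u,x),\ Y^0_W(v,y),\ Y^0_W(Y^0_M(u,z)v,y)\bigr).$$
\end{thm}

\begin{proof}
The coefficients of the series $A_M(\xi)\vac$ span $M$, since $P$ is invertible in $\C((\xi_1))\cdots((\xi_k))$. So we may take $u=A_M(\xi)\vac$ and $v=B_M(\eta)\vac$, where $A$ has letters $a_i\in\fa^{s_i}$ with $\sum s_i=s$. The exponents of $x$ in $A_W(x+\xi)$ then lie in $-s/N+\Z$. Let $AB$ be the concatenated word, and put
$$Q(z)=\prod_{i,j}(z+\xi_i-\eta_j)^2,\qquad H(x,y)=(AB)_W(x+\xi,\,y+\eta).$$
By (\ref{key}) and the symmetry of $(AB)_W$,
$$Q(x-y)Y^0_W(u,x)Y^0_W(v,y)=H(x,y)=Q(x-y)Y^0_W(v,y)Y^0_W(u,x).$$
By (\ref{key}), first for $M$ and then for $W$,
$$Q(z)\,Y^0_W\bigl(Y^0_M(u,z)v,y\bigr)=Y^0_W\bigl((AB)_M(z+\xi,\eta)\vac,\,y\bigr)=H(y+z,y).$$
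Now apply Lemma \ref{criterion} with parameters $\xi,\eta$.
\end{proof}

\section{Twisted modules associated to twisted toroidal Lie algebras}

In this section we restore the toroidal variables and prove the main theorem.

Let $\g$ be a finite dimensional simple Lie algebra with its normalized Killing form. Let $\sigma_0,\dots,\sigma_r$ be commuting automorphisms of finite orders $N_0,\dots,N_r$; they preserve the form. For $\m\in\Z^r$, put
$$\g_\m=\{a\in\g\mid\sigma_ia=\omega_{N_i}^{m_i}a\ \text{ for }1\le i\le r\}.$$
We apply Section 3 with $N=N_0$, $\sigma=\sigma_0\otimes1$ and
$$\fa=\bigoplus_{\m\in\Z^r}\g_\m\otimes\bt^\m,\qquad
\form{a\otimes\bt^\m}{b\otimes\bt^\n}=\form{a}{b}\delta_{\m+\n,0}.$$
The Lie algebras $\tau$ and $\LL$ of \cite{KLTW} are then $\tau=\widehat\fa[\sigma]$ and $\LL=\widehat\fa$.

For $b\in\g$, let $b_\m\in\fa$ be the $\g_\m$-component of $b$, tensored with $\bt^\m$. The series $\sum_\m b_\m(x)\x^{-\m}$ is denoted by $b^\tau(x,\x)$ or $b^\LL(x,\x)$, according to the algebra in which it is formed. A $\tau$-module $W$ is \emph{restricted} if $b^\tau(x,\x)\in\E(W,r;N)$ for all $b\in\g$. Since $\dim\g<\infty$, this means that for each $w\in W$ there is $d$ such that
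\begin{equation}\label{restricted}
x^d\,a(x)w\in W[[x^{1/N}]]\qquad\text{for all }a\in\fa .
\end{equation}

Let $\LL^{\ge0}=\fa\otimes\C[t_0]\oplus\C\cent$. By invariance of the form, $\g\oplus\C\vac$ is an $\LL^{\ge0}$-module with $\cent=\ell$ and
\begin{equation}\label{top}
a_\m(j)\vac=0,\qquad a_\m(j)b=\delta_{j,0}[a,b]+\delta_{j,1}\ell\form{a}{b}\vac
\qquad(a\in\g_\m,\ b\in\g,\ j\ge0).
\end{equation}
Set
$$V=V_\LL(\ell,0)=U(\LL)\otimes_{U(\LL^{\ge0})}(\g\oplus\C\vac).$$
It is $\N$-graded with $\deg\vac=0$ and $\deg\g=1$, so it satisfies (\ref{restricted}). Each $\sigma_i$ acts compatibly on $\LL$ (as $\sigma_i\otimes1$, fixing $\cent$) and on $\g\oplus\C\vac$. It therefore induces linear automorphisms of $V$ and $M$, both denoted by $\tilde\sigma_i$.

The $\Z^r$-grading of $\fa$ gives a grading $M=\bigoplus_\n M_\n$, and $\prod_\n M_\n$ is an $\LL$-module. For $a\in\g_\m$, $b\in\g$ and $j\ge0$, we have in $M$
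$$a_\m(j)\,b_\n(-1)\vac=\delta_{j,0}\,[a,b]_{\m+\n}(-1)\vac+\delta_{j,1}\delta_{\m+\n,0}\,\ell\form{a}{b}\vac .$$
Comparing with (\ref{top}), we obtain an $\LL$-module map
$$\pi=(\pi_\n):V\to\prod_\n M_\n,\qquad\pi(\vac)=\vac,\qquad\pi_\n(b)=b_\n(-1)\vac .$$
It commutes with each $\tilde\sigma_i$. For a restricted $\tau$-module $W$ of level $\ell$, define
\begin{equation}\label{YW}
Y_W(v;x,\x)=\sum_{\n\in\Z^r}Y^0_W(\pi_\n v,x)\,\x^{-\n}\qquad(v\in V).
\end{equation}
Taking the trivial automorphism and $W=V$, we get in the same way a map $Y=Y_V$.

\begin{prop}\label{toroidal}
The map $Y_W$ takes values in $\E(W,r;N)$, and $Y_W(\vac;x,\x)=1_W$, $Y_W(b;x,\x)=b^\tau(x,\x)$ for $b\in\g$. If $u,v\in V$ and $\tilde\sigma_0u=\omega_N^su$, then $J_{s/N}$ holds for the triple (\ref{triple}).
\end{prop}

\begin{proof}
The values on $\vac$ and $b$ are clear. Let $w\in W$, with $d$ as in (\ref{restricted}). For any word of length $k$, all exponents in $A_W(\xi)w$ are at least $-d$, by Lemma \ref{product}. Counting total degrees in (\ref{formula}), we see that the exponents of $x$ in $Y^0_W(a_1(n_1)\cdots a_k(n_k)\vac,x)w$ are at least
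$$\textstyle\sum_i(n_i+1)-kd-k(k-1),$$
whatever the letters are. Now $V$ is spanned by monomials in homogeneous modes applied to $\vac$ or to some $b\in\g$. For such a vector $v$, the nonzero $\pi_\n v$ are monomials with the same $k$ and the same $n_1,\dots,n_k$. Hence $Y_W(v;x,\x)\in\E(W,r;N)$.

If the letters of $A$ are homogeneous of total degree $\m$, then $\pi_{\m+\n}A_V(\xi)=A_M(\xi)\pi_\n$. So (\ref{formula}) gives
$$\pi_{\m+\n}\,Y^0_V(\pi_\m u,z)v=Y^0_M(\pi_\m u,z)\,\pi_\n v .$$
The coefficient of $\z^{-\m}\y^{-\m-\n}$ in the required identity is therefore Theorem \ref{jacobi} for the pair $\pi_\m u,\ \pi_\n v$.
\end{proof}

The following is \cite[Theorem 4.7]{KLTW}, together with the construction of the algebra and its automorphisms (Theorem 4.5 and Lemma 4.6 there). In part (c), equivariance is a conclusion rather than a hypothesis.

\begin{thm}\label{main}
Let $\ell\in\C$ and $V=V_\LL(\ell,0)$.

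{\rm(a)} There is a unique $(r+1)$-toroidal vertex algebra structure on $V$ with vacuum $\vac$ and $Y(b;x,\x)=b^\LL(x,\x)$ for $b\in\g$. For $0\le i\le r$, the map $\tilde\sigma_i$ is the unique automorphism extending $\sigma_i$, and it has order $N_i$.

{\rm(b)} Every restricted $\tau$-module $W$ of level $\ell$ has a unique $\tilde\sigma_0$-twisted $V$-module structure with $Y_W(b;x,\x)=b^\tau(x,\x)$ for $b\in\g$. It satisfies
\begin{equation}\label{equivariance}
Y_W(\tilde\sigma_iv;x,\x)=Y_W(v;x,\x)\big|_{x_i\mapsto\omega_{N_i}^{-1}x_i}\qquad(v\in V,\ 1\le i\le r).
\end{equation}

{\rm(c)} Every $\tilde\sigma_0$-twisted $V$-module $(W,Y_W)$ is a restricted $\tau$-module of level $\ell$ with $b^\tau(x,\x)=Y_W(b;x,\x)$, and it satisfies (\ref{equivariance}).
\end{thm}

\begin{proof}
The modes of the series $b^\LL(x,\x)$ generate $V$ from $\g\oplus\C\vac$, and $F,G$ determine $K$ in (\ref{J}). This gives all the uniqueness assertions.

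(a) Apply Proposition \ref{toroidal} to $V$ with the trivial automorphism. The only axiom left is that $Y(v;x,\x)\vac$ has no negative powers of $x$. It follows from (\ref{key}), since $A_V(\xi)\vac\in V[[\xi]]$ by Lemma \ref{product}. Conjugation by $\tilde\sigma_i$ applies $\sigma_i$ to each letter of $A_V$, so $\tilde\sigma_i$ is an automorphism by (\ref{formula}) and (\ref{YW}). Its order is that of $\sigma_i$.

(b) Existence is Proposition \ref{toroidal}. For $i\ge1$, the map $\tilde\sigma_i$ acts on $M_\n$ as the scalar $\omega_{N_i}^{n_i}$, so (\ref{equivariance}) is immediate from (\ref{YW}).

(c) For $b\in\g$, write $Y_W(b;x,\x)=\sum_\m b_W(x,\m)\x^{-\m}$. Suppose $\sigma_0b=\omega_N^sb$ and put $\alpha=s/N$. By (\ref{delta}), the coefficient of $z^0\z^{-\m}$ in the Jacobi identity for $(b,\vac)$ is
$$\Delta_0(x,y)\,b_W(x,\m)\,\y^{-\m}=\Delta_\alpha(x,y)\,Y_W(b_\m(-1)\vac;y,\y).$$
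Taking the coefficient of $y^0$, we see that $b_W(x,\m)$ has exponents in $-\alpha+\Z$ and vanishes when $b_\m=0$. Hence $b_\m(x)\mapsto b_W(x,\m)$, $\cent\mapsto\ell$ defines a linear map $\tau\to\operatorname{End}W$, which sends $b^\tau(x,\x)$ to $Y_W(b;x,\x)$.

Now let $a\in\g_\m$ with $\sigma_0a=\omega_N^sa$, and let $b\in\g_\n$. Apply $\Res_z$ to the Jacobi identity for $(a,b)$ and take the coefficient of $\z^{-\m}\y^{-\m-\n}$. By (\ref{top}), the result is
$$[a_W(x,\m),b_W(y,\n)]=[a,b]_W(y,\m+\n)\Delta_\alpha(x,y)+\ell\form{a}{b}\delta_{\m+\n,0}\,\partial_y\Delta_\alpha(x,y).$$
These are the relations (\ref{bracket}) of $\tau$, so $W$ is a restricted $\tau$-module of level $\ell$. By uniqueness, $Y_W$ is the structure given by (b), and so it satisfies (\ref{equivariance}).
\end{proof}

By (\ref{formula}) and (\ref{YW}), a linear map intertwines the actions of $\tau$ if and only if it intertwines the twisted vertex operators. Thus the category of restricted $\tau$-modules of level $\ell$ is isomorphic to the category of all $\tilde\sigma_0$-twisted $V_\LL(\ell,0)$-modules.

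\section{Toroidal vertex algebras generated by local subspaces}

In this supplementary section we recover \cite[Theorem 3.5 and Corollary 3.6]{KLTW}. We use a product of three fields, as in \cite[Section 3]{B}. Lemmas \ref{product} and \ref{criterion} are applied to each coefficient of the bold variables, with bounds that do not depend on the coefficient.

Let $W$ be a vector space. Give $a\in\E(W,r;N)$ degree $s\in\Z/N\Z$ if its exponents of $x$ lie in $-s/N+\Z$, and let $\sigma$ act in degree $s$ as $\omega_N^s$. Call $a,b$ \emph{local} of order $q$ if $(x-y)^q[a(x,\x),b(y,\y)]=0$. In that case put
\begin{equation}\label{YE}
Y_\E(a;z,\z)b=z^{-q}\bigl((x-y)^qa(x,\z\y)b(y,\y)\bigr)\big|_{x=y+z}.
\end{equation}
Its coefficients in $z,\z$ lie in $\E(W,r;N)$, and degrees add. For $a$ of degree $s$, Lemma \ref{criterion} identifies (\ref{YE}) as the unique $K$ satisfying $J_{s/N}$ with $F=a(x,\z\y)$ and $G=b(y,\y)$. So it is independent of $q$ and agrees with the residue formula of \cite[Definition 3.1]{KLTW}. A subspace is \emph{local} if its elements are pairwise local. It is \emph{closed} if it also contains $1_W$ and the coefficients of (\ref{YE}) for all its elements $a,b$.

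\begin{thm}
Every graded local subspace $U$ of $\E(W,r;N)$ lies in a smallest closed graded local subspace. Every closed graded local subspace $V$ is an $(r+1)$-toroidal vertex algebra under $Y_\E$, with vacuum $1_W$ and automorphism $\sigma$. Moreover, $W$ is a faithful $\sigma$-twisted $V$-module with $Y_W(a;x,\x)=a(x,\x)$.
\end{thm}

\begin{proof}
Let $a,b,c$ be homogeneous and pairwise local of order $q$. Form the field
$$T(\xi_1,\xi_2,\xi_3)=\prod_{i<j}(\xi_i-\xi_j)^q\,a(\xi_1,\z\y\bt)\,b(\xi_2,\y\bt)\,c(\xi_3,\bt),$$
and suppress the bold variables from now on. With one parameter $\xi$, the hypothesis of Lemma \ref{criterion} holds in each of the cases
$$\begin{array}{llll}
F=\xi^qY_\E(a;\xi)b,&G=c,&Q=z^q(z+\xi)^q,&H=T(x+\xi,x,y);\\[3pt]
F=a,&G=\xi^qY_\E(b;\xi)c,&Q=z^q(z-\xi)^q,&H=T(x,y+\xi,y).
\end{array}$$
Modulo any power of $\xi$, the polynomial $Q$ divides a power of $z$. So the coefficients of $Y_\E(a;\xi)b$ are local with $c$. Consequently, adjoining all such coefficients to a graded local subspace preserves locality. Repeating this, starting from $U+\C1_W$, and taking the union proves the first assertion.

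In both cases, Lemma \ref{criterion} and the uniqueness of $K$ give $Q(z)Y_\E(F;z)G=H(t+z,t)$, where $t$ is the variable of the resulting field. After renaming variables, this says
\begin{align*}
z^qy^q(y+z)^q\,Y_\E(Y_\E(a;z)b;y)c&=T(t+y+z,\,t+y,\,t),\\
x^qy^q(x-y)^q\,Y_\E(a;x)Y_\E(b;y)c&=T(t+x,\,t+y,\,t).
\end{align*}
By the symmetry of $T$, the second formula also holds with the two operators exchanged. Apply Lemma \ref{criterion} on the space $V$ to the vector $c$, with $N=1$ and $Q=z^q$. The first formula shows that the resulting $K$ is $Y_\E(Y_\E(a;z)b;y)c$, which proves the Jacobi identity for $V$.

The vacuum axioms are (\ref{YE}) with $q=0$, and $\sigma$ is an automorphism because degrees add. The twisted Jacobi identity on $W$ was noted after (\ref{YE}), and faithfulness is clear.
\end{proof}

\begin{thebibliography}{KLTW1}

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola, Extended affine Lie algebras and their root systems, \emph{Mem. Amer. Math. Soc.} \textbf{126} (1997), no. 603.

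\bibitem[ABFP]{ABFP} B. Allison, S. Berman, J. Faulkner and A. Pianzola, Multiloop realization of extended affine Lie algebras and Lie tori, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 4807--4842.

\bibitem[B]{B} B. Bakalov, Twisted logarithmic modules of vertex algebras, arXiv:1504.06381.

\bibitem[CDW]{CDW} F. Chen, L. Ding and Q. Wang, Vertex algebras and TKK algebras, arXiv:2307.00707.

\bibitem[D]{D} B. Doyon, Twisted modules for vertex operator algebras, arXiv:math/0611120.

\bibitem[DLM]{DLM} B. Doyon, J. Lepowsky and A. Milas, Twisted vertex operators and Bernoulli polynomials, arXiv:math/0311151.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem[H1]{H1} Y.-Z. Huang, Two constructions of grading-restricted vertex (super)algebras, arXiv:1507.06098.

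\bibitem[H2]{H2} Y.-Z. Huang, A construction of lower-bounded generalized twisted modules for a grading-restricted vertex (super)algebra, arXiv:1903.00737.

\bibitem[KLTW1]{KLTW0} F. Kong, H. Li, S. Tan and Q. Wang, Simple toroidal vertex algebras and their irreducible modules, arXiv:1408.0579.

\bibitem[KLTW2]{KLTW} F. Kong, H. Li, S. Tan and Q. Wang, Twisted modules for toroidal vertex algebras, arXiv:1503.03804.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. \textbf{227}, Birkh\"auser, Boston, 2004.

\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} \textbf{193} (1996), 203--236; arXiv:q-alg/9504022.

\bibitem[LTW]{LTW} H. Li, S. Tan and Q. Wang, Toroidal vertex algebras and their modules, arXiv:1201.5820.

\end{thebibliography}

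\end{document}
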